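# A necessary and sufficient form of the cooperation principle for Markov random holomorphic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sumi and Watanabe proved the cooperation principle, and the continuity of the probability $T$ of tending to infinity, for Markov systems with empty kernel Julia set. We show that the cooperation principle holds if and only if every stationary measure on the Julia set has negative Lyapunov exponent. For polynomials this condition makes $T$ Hölder continuous and is equivalent to exponential convergence of the finite-time escape probabilities. A positive exponent makes $T$ discontinuous. At exponent zero both outcomes occur, already for the maps $z\pm z^2$. We also show that $T$ varies exactly on the Julia set under a much weaker hypothesis than backward separation.

## 1. Introduction

### Setting

We use the setting of [SW]. Let $I$ be a finite set. Let $(\tau_{ij})_{i,j\in I}$ be compactly supported measures on the space $\mathrm{Rat}$ of non-constant rational maps, with $\sum_j\tau_{ij}(\mathrm{Rat})=1$. Put $X=\widehat{\mathbb C}\times I$, and write its points as $x=(z,i)$.

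An *arrow* is a map $f\in\operatorname{supp}\tau_{ij}$, regarded as a map $\widehat{\mathbb C}\times\{i\}\to\widehat{\mathbb C}\times\{j\}$. A *word* is a finite, possibly empty, composition of arrows. The system is *finite* if it has finitely many arrows, *irreducible* if there is a word from every vertex to every vertex, and *polynomial* if all arrows are polynomials of degree at least two.

Under $P_x=P_i$, the sequence $\xi=(f_n,i_n)_{n\ge1}$ starts at $i_0=i$, and each step is chosen according to $(\tau_{i_{n-1}j})_j$. Write
$$g_n=f_n\circ\dots\circ f_1,\qquad x_n=(z_n,i_n)=(g_n(z),i_n),\qquad M\phi(x)=E_x\phi(x_1).$$

Let $J_\xi$ be the non-normality set of $(g_n)$. The Fatou set $\mathbb F\subset X$ is the normality set of the family of all words, and $\mathbb J=X\setminus\mathbb F$. The *kernel Julia set* $\mathbb J_{\ker}$ consists of the points that every word maps into $\mathbb J$. For polynomial systems, put $T(x)=P_x(z_n\to\infty)$.

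An *overlap* is a set $a^{-1}(\mathbb J)\cap b^{-1}(\mathbb J)$, where $a\ne b$ are arrows leaving the same vertex. The *backward separating condition* says that all overlaps are empty.

### Previous results

Sumi and Watanabe proved the following, extending Sumi's i.i.d. results [S1].

* If $\mathbb J_{\ker}=\emptyset$, then $(M^n\phi)_n$ is equicontinuous for each continuous $\phi$, and $\lambda(J_\xi)=0$ almost surely for each finite measure $\lambda$. This is the *cooperation principle* [SW, Proposition 3.11]. For polynomial systems, $T$ is then continuous [SW, Proposition 4.24].
* For a finite irreducible polynomial system with backward separation and $T\not\equiv1$, the set where $T$ is not locally constant is $\mathbb J$. If moreover two arrows leave some vertex, then $\mathbb J_{\ker}=\emptyset$ and $T$ is continuous [SW, Theorem 4.29].

Sumi [S2] proved Hölder continuity of $T$ for i.i.d. systems with $\mathbb J_{\ker}=\emptyset$. Endo [E1, E2] extended the cooperation principle and the continuity of $T$ to systems with complete connections, again assuming empty kernel Julia sets.

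Sumi [S3] treated generic i.i.d. systems in holomorphic families. There the kernel Julia set may be non-empty but is finite, and the analysis uses the signs of the Lyapunov exponents of finite minimal sets. Guerini and Peters [GP] treated a common fixed point, and showed that almost sure stability at exponent zero forces simultaneous linearizability.

For general Lipschitz random maps, Barrientos and Malicet [BM] proved local contraction and quasi-compactness of $M$ when all stationary measures have negative exponent.

### New results

Let $d$ be the spherical geodesic distance, scaled to have diameter $1$, and let $\|f'(z)\|$ be the spherical norm of the derivative. For a stationary probability measure $\nu$ on $X$, meaning $M^*\nu=\nu$, put
$$\chi(\nu)=\int E_x\log\|f_1'(z)\|\,d\nu(x).$$
Define
$$\chi_*=\sup\{\chi(\nu):\nu\text{ stationary},\ \nu(\mathbb J)=1\}.$$
If $\mathbb J_{\ker}=\emptyset$, there are no such measures and $\chi_*=-\infty$. Also put
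$$\Lambda(z,\xi)=\sup_{n\ge0}\ \sup_{w\ne z}\frac{d(g_n(w),g_n(z))}{d(w,z)}.$$

**Theorem A.** *For every system as above, the following are equivalent.*

(a) $\chi_*<0$.

(b) *$P_x(z\in J_\xi)=0$ for every $x\in X$.*

(c) *For every $i$ and every finite Borel measure $\lambda$ on $\widehat{\mathbb C}$, we have $\lambda(J_\xi)=0$ $P_i$-almost surely.*

(d) *$\sup_xE_x\Lambda^\alpha<\infty$ for some $\alpha\in(0,1]$.*

*If they hold, the operators $M^n$ are uniformly bounded on $C^\alpha(X)$, and almost surely $J_\xi$ has upper box dimension at most $2-\alpha$. If they fail, then $P_x(z\in J_\xi)=1$ for some $x$.*

Thus $\chi_*<0$ is necessary and sufficient for the conclusion of the cooperation principle. No assumption is made on the size of $\mathbb J_{\ker}$.

For a polynomial system, fix $R_0$ such that $|f(w)|\ge2|w|$ for all arrows $f$ and all $|w|\ge R_0$. Then $T_n(x):=P_x(|z_n|>R_0)$ increases to $T(x)$.

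**Theorem B.** *Consider a polynomial system.*

1. *The following are equivalent, and they imply that $T$ is Hölder continuous:*
   * $\chi_*<0$;
   * *$\|T-T_n\|_\infty=O(\theta^n)$ for some $\theta<1$;*
   * *$\|T-T_n\|_\infty=O(n^{-\beta})$ for some $\beta>1$.*
2. *If $\nu$ is an ergodic stationary measure on $\mathbb J$ with $\chi(\nu)>0$, then $T$ is discontinuous at $\nu$-almost every point. In particular, $T$ is discontinuous whenever $\chi_*>0$.*
3. *Suppose the system is finite, and $\nu$ is ergodic stationary with finite support $L\subset\mathbb J$ and $\chi(\nu)=0$. If some word fixes a point of $L$ with multiplier of modulus different from $1$, then $T$ is discontinuous at every point of $L$.*

In particular, for a finite system whose kernel Julia set is finite and contains no indifferent periodic point, $T$ is continuous if and only if $\chi_*<0$.

**Theorem C.** *Consider a finite irreducible polynomial system with $T\not\equiv1$. The set where $T$ is not locally constant equals $\mathbb J$ in each of the following cases.*

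1. *$T$ is discontinuous somewhere, for example if $\chi_*>0$. The discontinuities are then dense in $\mathbb J$.*
2. *No overlap contains uncountably many pairwise disjoint non-degenerate continua.*

Case 1 needs no separation at all. Case 2 includes backward separation, and it allows overlaps that are totally disconnected or have $\sigma$-finite length.

**Theorem D.** *Choose $z+z^2$ and $z-z^2$ independently with probabilities $p$ and $1-p$, where $0<p<1$. Then $\mathbb J_{\ker}=\{0\}$, $\chi_*=0$, and $0\in J_\xi$ for every $\xi$. The function $T$ vanishes only at $0$, and it is continuous on $\widehat{\mathbb C}$ if and only if $p=1/2$.*

So $\chi_*$ decides continuity of $T$ whenever it is non-zero, and cannot decide it at zero. We do not classify continuity completely when $\chi_*=0$. We also leave open whether the conclusion of Theorem C holds outside its two cases.

**Example.** Choose $f=2z^2-1$ with probability $p\in(0,1)$, and $g=(z^2+3)/4$ otherwise. Both maps preserve $[-1,1]$, which is both the Julia set and the filled Julia set of $f$. Hence $\mathbb J_{\ker}=[-1,1]$.

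On this interval $|f'|\le4$ and $|g'|\le1/2$, with equality at the common fixed point $1$. Therefore $\chi_*=(3p-1)\log2$. By Theorem B, $T$ is Hölder continuous for $p<1/3$ and discontinuous for $p\ge1/3$.

With $g=z^2/4$ instead, we still have $\chi_*<0$ for $p<1/3$, and $\mathbb J_{\ker}=[-1,1]$ contains no non-empty finite invariant set.

**Methods.** The implication (a)$\Rightarrow$(d) adapts Le Page's contraction-on-average argument, developed in general form in [BM], so that it needs a hypothesis only on $\mathbb J$. The converse is in the spirit of Ledrappier's invariance principle, and extends the one-dimensional fixed point result of [GP] to arbitrary stationary measures. The converse in B(1), and B(2), rest on a length–area estimate of Carleman type.

## 2. Preliminaries

We write $B(z,r)$ for spherical discs and $D(z,r)$ for Euclidean discs. The constant $C$ may change from line to line. The arrows have a common spherical Lipschitz constant $L_0\ge1$.

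The support of a stationary measure is mapped into itself by every arrow. So stationary measures on $\mathbb J$ are carried by $\mathbb J_{\ker}$.

These measures form a compact face of the set of all stationary measures, and $\chi$ is affine and upper semicontinuous. Hence, if $\chi_*>-\infty$, it is attained at an ergodic measure.

For ergodic $\nu$, the skew product $\Theta(x,\xi)=(x_1,\sigma\xi)$, with $\sigma$ the shift, preserves $m=\int\delta_x\otimes P_x\,d\nu(x)$ and is ergodic [K, Chapter I]. By Birkhoff's theorem,
$$n^{-1}\log\|g_n'(z)\|\longrightarrow\chi(\nu)\qquad m\text{-a.e.}\tag{1}$$

On $B(z,1/(2\Lambda))$, each $g_n$ takes values in a hemisphere. Composing with rotations, Montel's theorem gives the first assertion below. Marty's theorem then gives the second:
$$B\big(z,1/(2\Lambda)\big)\cap J_\xi=\emptyset,\qquad z\notin J_\xi\iff\Lambda(z,\xi)<\infty.\tag{2}$$

## 3. Negative exponents

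Let $\Delta(x)$ be the distance from $z$ to the fibre of $\mathbb J_{\ker}$ over $i$. Put $\Delta(x)=1$ if that fibre is empty.

**Proposition 1.** *Suppose $\chi_*<0$. Let $\Omega\subset\mathbb F$ be open, and suppose that each point outside $\mathbb J_{\ker}$ is mapped into $\Omega$ by some word. Then there are $\alpha,\theta\in(0,1)$ and $C$ such that, for all $x$ and $n$,*
$$E_x\Lambda^\alpha\le C,\qquad E_x\big[\Delta(x_n)^\alpha;\ x_0,\dots,x_{n-1}\notin\Omega\big]\le C\theta^n.$$

*Proof.* For $0<\delta<1$, let $\Omega_\delta$ be the open set of points $(z,i)$ with $\overline B(z,\delta)\times\{i\}\subset\Omega$. Define
$$\ell_\delta(x,f)=\delta+\mathbf 1_{x\notin\Omega_\delta}\max\{\|f'(w)\|:d(w,z)\le\delta+\Delta(x)\},$$
and put $\psi_\delta(x)=E_x\log\ell_\delta(x,f_1)$.

Each $\psi_\delta$ is bounded and upper semicontinuous, and $\psi_\delta$ decreases as $\delta\downarrow0$. The limit is $-\infty$ on $\Omega$, and it is $E_x\log\|f_1'(z)\|$ on $\mathbb J_{\ker}$.

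Let $\nu$ be any stationary measure. If $\nu(\Omega)>0$, then $\int\psi_\delta\,d\nu\to-\infty$. Otherwise its support is forward invariant and misses $\Omega$, so it lies in $\mathbb J_{\ker}$. In that case $\int\psi_\delta\,d\nu\to\chi(\nu)<0$.

The open sets $\{\nu:\int\psi_\delta\,d\nu<0\}$ are nested and cover the compact set of stationary measures. So we can fix one $\delta$ that works for all $\nu$. Put
$$\Pi_0=1,\qquad \Pi_n=\prod_{k=1}^n\ell_\delta(x_{k-1},f_k).$$

There is an $N$ with $E_x\log\Pi_N\le-1$ for all $x$. Otherwise, choose a violating point $y_N$ for each $N$. Any limit $\nu$ of $N^{-1}\sum_{k<N}(M^*)^k\delta_{y_N}$ is stationary, and upper semicontinuity gives $\int\psi_\delta\,d\nu\ge0$, a contradiction.

Since $\log\Pi_N$ is bounded, $E_x\Pi_N^\alpha\le1-\alpha+C\alpha^2<1$ for small $\alpha$. The Markov property now gives
$$E_x\Pi_n^\alpha\le C\theta^n.$$
Summing over $n$, the variable $\Pi^*=\sup_n\Pi_n$ satisfies $E_x(\Pi^*)^\alpha\le C$.

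Let $s\le\infty$ be the first time that $x_s\in\Omega_\delta$. For $n<s$,
$$\Delta(x_{n+1})\le\ell_\delta(x_n,f_{n+1})\Delta(x_n).$$
To see this, join $z_n$ to a nearest point of the forward invariant set $\mathbb J_{\ker}$. If the fibre is empty, use instead that $\max\|f'\|\ge1$ for a surjective map. Hence $\Delta(x_n)\le\Pi_n$ for $n\le s$, which proves the second estimate.

Now suppose $\Pi^*d(w,z)\le\delta/2$. By induction, $d(g_n(w),z_n)\le\Pi_nd(w,z)$ for $n\le s$. If $s<\infty$, then $\overline B(z_s,\delta/2)\times\{i_s\}$ lies in the fixed compact set
$$\{(v,j):B(v,\delta/2)\times\{j\}\subset\Omega\}\subset\mathbb F.$$
By Marty's theorem, all words have uniformly bounded derivative on this set. Thus
$$d(g_n(w),z_n)\le C\,\Pi^*d(w,z)\quad\text{for all }n.$$
If $\Pi^*d(w,z)>\delta/2$, the same inequality holds trivially with $C=2/\delta$. Hence $\Lambda\le C\Pi^*$. ∎

## 4. Non-negative exponents and the proof of Theorem A

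**Proposition 2.** *If $\nu$ is an ergodic stationary measure on $\mathbb J$ with $\chi(\nu)\ge0$, then $z\in J_\xi$ for $m$-almost every $(x,\xi)$.*

*Proof.* The event $z\notin J_\xi$ is $\Theta$-invariant, because $J_\xi=f_1^{-1}(J_{\sigma\xi})$. Suppose for a contradiction that it has full measure. We construct a random domain of stability and show that it does not depend on $\xi$.

*Step 1: the domains.* Put $\varepsilon=1/(2L_0)$. By (2), $z$ is almost surely an interior point of
$$\{w:d(g_n(w),z_n)\le\varepsilon\text{ for all }n\ge0\}.$$
Let $U(x,\xi)$ be the component of the interior that contains $z$. Since $f_1$ is open, $f_1(U(x,\xi))\subset U(\Theta(x,\xi))$.

The domain $U$ is simply connected. Indeed, a Jordan curve in $U$ bounds a disc $W\subset B(z,\varepsilon)$. If $g_n(W)\subset\overline B(z_n,\varepsilon)$, then $g_{n+1}(W)$ lies in the closed hemisphere centred at $z_{n+1}$. The maximum principle then gives $g_{n+1}(W)\subset\overline B(z_{n+1},\varepsilon)$. By induction, $W\subset U$.

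As a chart at $z$, use a rotation of the sphere taking $z$ to $0$, chosen in a Borel way. Let $\pi_{x,\xi}:\mathbb D\to U(x,\xi)$ be the Riemann map, written in this chart as
$$\pi_{x,\xi}(t)=\sum_{k\ge1}c_k(x,\xi)t^k,\qquad c_1>0.$$
Its image lies in the unit disc, so $|c_k|\le1$.

The $c_k$ are measurable. The event that $U$ contains a given closed rational disc is Borel. The point $z$ and the list of such discs determine the normalized Riemann map, and they do so in a Borel way by the Lusin–Souslin theorem.

*Step 2: the dynamics acts by rotations.* The map $\pi_{\Theta(x,\xi)}^{-1}\circ f_1\circ\pi_{x,\xi}$ is a self-map of $\mathbb D$ fixing $0$. Its derivative there has modulus
$$\kappa=\|f_1'(z)\|\,\frac{c_1}{c_1\circ\Theta}\le1.$$
Moreover $\prod_{j<n}\kappa\circ\Theta^j\ge c_1\|g_n'(z)\|$. By (1) and Birkhoff's theorem, $\int\log\kappa\,dm\ge\chi(\nu)\ge0$. So $\kappa=1$ almost everywhere. By the Schwarz lemma, almost surely and for every $n$,
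$$g_n\circ\pi_{x,\xi}=\pi_{\Theta^n(x,\xi)}\circ(\text{a rotation}).\tag{3}$$

*Step 3: the domain does not depend on $\xi$.* For two sequences $\xi,\xi'$, consider the germ
$$\pi_{x,\xi'}^{-1}\circ\pi_{x,\xi}(t)=\sum_{k\ge1}a_k(x,\xi,\xi')t^k.$$
Define a law $Q_n$ for $(x,\xi,\xi')$ as follows. The point $x$ has law $\nu$. The two sequences share their first $n$ steps and then continue independently from $i_n$. Under $Q_n$, both $(x,\xi)$ and $(x,\xi')$ have law $m$.

Both sequences have the same $g_n$, and $g_n$ is locally injective at $z$ by (3). So (3) gives
$$|a_k(x,\xi,\xi')|=|a_k(x_n,\sigma^n\xi,\sigma^n\xi')|\qquad Q_n\text{-a.s.}$$
By stationarity, the triple on the right has law $Q_0$. Thus the distribution of $|a_k|$ under $Q_n$ does not depend on $n$.

On the other hand, the conditional expectation of $c_j$, given $x$ and the first $n$ steps, tends to $c_j$ in $L^1(m)$. Hence
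$$\int|c_j(x,\xi)-c_j(x,\xi')|\,dQ_n\longrightarrow0.$$
Each $a_k$ is a polynomial in $1/c_1(x,\xi')$ and finitely many coefficients of the two Riemann maps. The distribution of each of these variables does not depend on $n$, so they are tight. When the two lists of coefficients agree, the germ is the identity. It follows that, in $Q_n$-probability, $a_1\to1$ and $a_k\to0$ for $k\ge2$.

Therefore, $Q_0$-almost surely, $|a_1|=1$ and $a_k=0$ for $k\ge2$. By the identity theorem, $U(x,\xi)=U(x,\xi')$.

*Step 4: the contradiction.* By Fubini's theorem, there are a point $x=(z,i)\in\mathbb J$ and a fixed domain $U\ni z$ such that $U(x,\xi)=U$ for $P_x$-almost every $\xi$.

The condition $g_n(U)\subset\overline B(g_n(z),\varepsilon)$ is closed in $(f_1,\dots,f_n)$. It holds almost surely, so it holds for every word starting at $i$. By Montel's theorem, $x\in\mathbb F$. This is a contradiction. ∎

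**Proof of Theorem A.** Proposition 1 with $\Omega=\mathbb F$ gives (a)$\Rightarrow$(d), and (2) gives (d)$\Rightarrow$(b). Fubini's theorem gives (b)$\Rightarrow$(c), and Dirac measures give (c)$\Rightarrow$(b).

If (a) fails, apply Proposition 2 to an ergodic measure attaining $\chi_*$. This gives a point with $P_x(z\in J_\xi)=1$, so (b) fails.

Now assume (d). If $\phi$ has $\alpha$-Hölder constant $H$, then
$$|M^n\phi(z,i)-M^n\phi(w,i)|\le H\,(E_x\Lambda^\alpha)\,d(z,w)^\alpha.$$
So the $M^n$ are uniformly bounded on $C^\alpha(X)$.

By (2) and Markov's inequality, the expected area of the $r$-neighbourhood of $J_\xi$ is at most $Cr^\alpha$. By Borel–Cantelli, almost surely this area is at most $k^22^{-k\alpha}$ for $r=2^{-k}$ and all large $k$. This gives the dimension bound. ∎

## 5. Proof of Theorem B

The functions $T_n$ and $T$ are lower semicontinuous, and $MT=T$. The set $\mathbb K=\{T=0\}$ consists of the points that no word maps into $\{|z|>R_0\}$. It is compact, forward invariant and contained in $\{|z|<R_0\}$.

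By Montel's theorem, the set
$$\Omega=\{|z|>R_0\}\cup\operatorname{int}\mathbb K$$
lies in $\mathbb F$. In particular $\mathbb J_{\ker}\subset\mathbb K$.

Also $\partial\mathbb K\subset\mathbb J$. Indeed, the images of a boundary point stay bounded, while arbitrarily close points have images arbitrarily near $\infty$.

A point that no word maps into $\Omega$ has all its images in $\partial\mathbb K$, so it belongs to $\mathbb J_{\ker}$. Thus $\Omega$ satisfies the hypothesis of Proposition 1.

### 5.1 Consequences of $\chi_*<0$

Let $n_\infty$ be the first time that $|z_n|>R_0$. If $n_\infty=n$, then $x_0,\dots,x_{n-1}\notin\Omega$, and $\Delta(x_n)$ is bounded below by a positive constant. Proposition 1 gives $P_x(n_\infty=n)\le C\theta^n$. Hence $\|T-T_n\|_\infty\le C\theta^n$.

Let $\eta$ be the spherical distance from $\infty$ to $\{|z|\le R_0\}$. If exactly one of $z,w$ escapes, then $\Lambda(z,\xi)d(z,w)\ge\eta$. Markov's inequality gives
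$$|T(z,i)-T(w,i)|\le C\,d(z,w)^\alpha.$$

### 5.2 A length–area estimate

Choose $R>2R_0$ such that $|f(w)|<R$ for all arrows $f$ and all $|w|\le2R_0$. Choose an integer $q$ with $2^qR_0\ge R$, and put $c=R_0/(2R)$.

Fix $x=(z,i)\in\mathbb K$. Let $r_n$ be the largest radius such that $|g_n|<R$ on $D(z,r_n)$. Note that $r_0=R-|z|$ is not random. Put
$$A_n=\{w:R_0<|g_n(w)|<R\}.$$

**Lemma 3.** *We have $|g_n'(z)|\le R/r_n$, $\ cr_n\le r_{n+1}\le r_n$, and*
$$(r_n-r_{n+1})^2\le C\operatorname{Area}\big(A_n\cap D(z,r_n)\big).$$

*Proof.* The first inequality is Cauchy's estimate. Since $|g_n(w)|\ge R$ implies $|g_{n+1}(w)|\ge R$, we have $r_{n+1}\le r_n$.

By the Schwarz lemma, $|g_n(w)-z_n|\le2R|w-z|/r_n$ on $D(z,r_n)$. So $|g_n|\le2R_0$ on $D(z,cr_n)$, and hence $r_{n+1}\ge cr_n$.

For the last inequality, assume $r_{n+1}<r_n$. Choose $w$ with $|w-z|=r_{n+1}$ and $|g_{n+1}(w)|=R$. Then $|g_n(w)|>2R_0$, so the subharmonic function $v=\log^+(|g_n|/R_0)$ satisfies $v(w)\ge\log2$.

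On $D(w,r_n-r_{n+1})\subset D(z,r_n)$ we have $v\le\log(R/R_0)\mathbf 1_{A_n}$. The sub-mean value inequality on this disc gives the claim. ∎

A point of $A_n$ has escape time in $(n-q,n]$. So each point lies in at most $q$ of the sets $A_n$, and for $k\ge q$,
$$\sum_{n\ge0}P_i(w\in A_n)\le q\,T(w,i),\qquad\sum_{n\ge k}P_i(w\in A_n)\le q\,\|T-T_{k-q}\|_\infty.\tag{4}$$

### 5.3 End of the proof of B(1)

Suppose $\|T-T_n\|_\infty=O(n^{-\beta})$ with $\beta>1$. For large $N$, put
$$r=c^Nr_0,\qquad b_n=r^{-2}E_x\operatorname{Area}(A_n\cap D(z,r)).$$
By (4), $\sum_{n\ge k}b_n\le Ck^{-\beta}$, with $C$ independent of $N$. Cauchy–Schwarz on dyadic blocks gives
$$\sum_{n\ge N}\sqrt{b_n}\le CN^{(1-\beta)/2}.$$

On the event $r_n\to0$, let $n_0$ be the first index with $r_{n_0}\le r$. By Lemma 3, $n_0\ge N$ and
$$cr\le r_{n_0}=\sum_{n\ge n_0}(r_n-r_{n+1})\le C\sum_{n\ge N}\operatorname{Area}(A_n\cap D(z,r))^{1/2}.$$
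Taking expectations and using Jensen's inequality,
$$P_x(r_n\to0)\le CN^{(1-\beta)/2}.$$

Let $N\to\infty$. Almost surely $\inf_nr_n>0$, and so $z\notin J_\xi$. This holds for every $x\in\mathbb K$, and $\mathbb K\supset\mathbb J_{\ker}$. Proposition 2 therefore gives $\chi_*<0$. ∎

### 5.4 Proof of B(2)

Suppose $T$ is continuous at $x\in\mathbb K$. By Lemma 3,
$$\log^2\frac{r_n}{r_{n+1}}\le\frac{(r_n-r_{n+1})^2}{c^2r_n^2}\le C\int_{A_n\cap D(z,r_0)}\frac{d\mathrm{Area}(w)}{|w-z|^2}.$$
If $w\in A_n$, then $|g_{n+q}(w)|\ge R$, so $|w-z|\ge c^{n+q}r_0$. Cauchy–Schwarz and (4) now give
$$E_x\log^2\frac{r_0}{r_N}\le CN\int_{c^{N+q}r_0\le|w-z|\le r_0}\frac{T(w,i)}{|w-z|^2}\,d\mathrm{Area}(w).$$
The integral is $o(N)$, because $T(w,i)\to0$ as $w\to z$. Since $|g_N'(z)|\le R/r_N$, we conclude that $N^{-1}\log^+|g_N'(z)|\to0$ in probability.

Euclidean and spherical derivatives are comparable on $\mathbb K$. If $\chi(\nu)>0$, then (1) rules out this conclusion at $\nu$-almost every $x$. ∎

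### 5.5 Proof of B(3)

The chain on $L$ is irreducible. No arrow has a critical point in $L$, because $\chi(\nu)>-\infty$. The function $x\mapsto E_x\log|f_1'(z)|$ has $\nu$-mean zero, so it equals $b-Mb$ for some function $b$ on $L$.

For $x\in L$, the process
$$S_n=\log|g_n'(z)|+b(x_n)$$
is therefore a martingale with bounded increments. By the multiplier assumption, some transition has a non-zero increment.

That transition almost surely occurs infinitely often. So $S_n$ does not converge, and hence $\sup_nS_n=\infty$ almost surely.

By irreducibility, there is also a $k$ such that $S_k-S_0$ has positive variance from every starting point in $L$. The strict Jensen inequality gives $\rho>1$ with
$$E(e^{S_{n+k}}\mid\text{first }n\text{ steps})\ge\rho\,e^{S_n}.$$

For large $t$, let $N$ be the first multiple of $k$ with $e^{S_N}\ge t$. Then $|g_N'(z)|\asymp t$. Summing the last inequality up to this stopping time gives
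$$(\rho-1)\,E_x\sum_{jk<N}e^{S_{jk}}\le Ct.$$
So, with probability at least $1/2$,
$$\sum_{n<N}|g_n'(z)|\le Ct.$$

Fix a small $\eta>0$, independent of $t$. On this event, induction on $n\le N$ gives, for $|w-z|\le\eta/t$,
$$\Big|\log\frac{g_n'(w)}{g_n'(z)}\Big|\le C\sum_{j<n}|g_j(w)-z_j|\le\frac{C\eta}{t}\sum_{j<n}|g_j'(z)|\le\frac1{10}.$$
Thus $g_N$ is univalent on $D(z,\eta/t)$, with $|g_N'|\asymp t$ there. Its image contains $D(z_N,\eta')$, where $\eta'>0$ does not depend on $t$.

The set $L$ is a finite subset of $\partial\mathbb K$. So the integrals of $T$ over the discs of radius $\eta'$ centred on $L$ have a positive lower bound.

By optional stopping, $T(w,i)=E_iT(g_N(w),i_N)$. A change of variables now shows that the mean of $T(\cdot,i)$ on $D(z,\eta/t)$ stays above a positive constant as $t\to\infty$. But $T(x)=0$. ∎

## 6. Proof of Theorem C

Let $\mathbb V$ be the closed set where $T$ is not locally constant. The function $T$ is locally constant on $\mathbb F$ [SW, Lemma 4.21], so $\mathbb V\subset\mathbb J$. On each fibre,
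$$T=\sum_ap_a\,T\circ a,\qquad p_a>0,\tag{5}$$
where the sum runs over the arrows leaving that fibre.

**Lemma 4.** *For $y\in\mathbb J$, the set $Z$ of preimages of $y$ under all words is dense in $\mathbb J$.*

*Proof.* We have $Z\subset\mathbb J\subset\mathbb C\times I$. An arrow from $i$ to $j$ gives $\#Z_i\ge\#Z_j$. By irreducibility, all fibres of $Z$ have the same cardinality.

If this cardinality is one, every arrow is totally ramified at $Z$ and maps $Z$ into itself. Small discs around $Z$ are then forward invariant. So $Z\subset\mathbb F$, a contradiction.

Hence every fibre has at least two points. On an open subset of $\mathbb C\times I$ disjoint from $Z$, a word ending at $j$ omits $Z_j\cup\{\infty\}$. By Montel's theorem, that open set lies in $\mathbb F$. ∎

**Case 1.** A finite sum of bounded lower semicontinuous functions is continuous at a point only if every summand is. Since arrows are open maps, (5) shows that every preimage of a discontinuity of $T$ is again a discontinuity. Lemma 4 finishes this case.

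**Case 2.** By Case 1, we may assume that $T$ is continuous. Let $O$ be the union of the overlaps.

Suppose $x\notin O$ and $a(x)\in\mathbb V$. Then every other arrow maps $x$ into $\mathbb F$, so all other terms of (5) are constant near $x$. Hence $x\in\mathbb V$.

By induction and Lemma 4, it suffices to find a point of $\mathbb V$ outside $\bigcup_hh(O)$, where $h$ runs over all words.

Choose $i$ with $t_0=\min T(\cdot,i)<1$. For $t_0<t<1$, the boundary of $\{T(\cdot,i)<t\}$ separates the sphere. A totally disconnected compact set cannot do this. So this boundary contains a non-degenerate continuum
$$\gamma_t\subset\mathbb V\cap\{T=t\}.$$

There are countably many words, and each is locally injective off a finite set. So $\bigcup_hh(O)$ is a countable union of sets $h(O')$, where $O'$ is a compact subset of a single overlap and $h$ is injective on $O'$.

Suppose these sets cover $\mathbb V$. By Baire's theorem, for each $t$ one of them contains a non-empty relatively open subset of $\gamma_t$. By the boundary bumping theorem, it contains a non-degenerate subcontinuum of $\gamma_t$.

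Some pair $(h,O')$ occurs for uncountably many $t$. The $\gamma_t$ are pairwise disjoint, and $h$ is a homeomorphism on $O'$. So $O'$ contains uncountably many disjoint non-degenerate continua, contrary to the hypothesis. ∎

**Remark.** Finiteness cannot be dropped in Case 1. Take $f(z)=\lambda z+z^2$, with $\lambda$ uniform on $|\lambda|=2$. For $z\ne0$, the increments of $\log|z_n|$ have conditional mean $\log\max(2,|z_n|)\ge\log2$ and bounded conditional variance. So $T=1$ except at $0$, and $\mathbb V=\{0\}\ne\mathbb J$.

## 7. Proof of Theorem D

Write $f_\pm(z)=z\pm z^2$. Since
$$|f_+(z)|^2+|f_-(z)|^2=2|z|^2+2|z|^4,$$
every $z\ne0$ can be driven to $\infty$ by suitable choices of sign. Hence $\mathbb K=\mathbb J_{\ker}=\{0\}$ and $\chi_*=0$. By lower semicontinuity,
$$\inf_{|w|\ge\delta}T(w)>0\qquad\text{for every }\delta>0.\tag{6}$$

Write $g_n(z)=z+\alpha_nz^2+\beta_nz^3+\cdots$. Then $\alpha_{n+1}=\alpha_n\pm1$ and $\beta_{n+1}=\beta_n\pm2\alpha_n$, with the same sign. So $\alpha_n^2-\beta_n=n$, and $0\in J_\xi$ for every $\xi$.

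In the coordinate $u=1/z$, the two maps are
$$u\longmapsto u\mp1+\frac1{u\pm1}.\tag{7}$$

**The case $p\ne1/2$.** By the symmetry $z\mapsto-z$, assume $p>1/2$. For real $u\ge u_*$, with $u_*$ large, the process (7) has bounded increments and drift at most $-(2p-1)/2$. So it almost surely falls below $u_*$. By (6), $T$ is bounded below on small positive real numbers. Since $T(0)=0$, it is discontinuous at $0$.

**The case $p=1/2$: continuity at $0$.** Let $a,b$ be the real and imaginary parts of $u$. Put $N=a^2+b^2$, $Q=3a^2+b^2$, and
$$\mathcal L=\frac12\partial_a^2+\frac{a\partial_a-b\partial_b}{N}.$$
This is the generator of the centred Loewner flow of $\mathrm{SLE}_2$, up to a time change. That observation motivates the example, but no result about SLE is used.

If $\Phi$ is smooth on $\mathbb C\setminus\{0\}$ and homogeneous of degree $-\gamma$, then Taylor's formula and (7) give
$$M\Phi-\Phi=\mathcal L\Phi+O(|u|^{-\gamma-3})\qquad(u\to\infty).\tag{8}$$

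Direct differentiation gives
$$\mathcal L\log Q=\frac{(b^2-3a^2)^2}{NQ^2},\qquad\mathcal L\log N=\frac{a^2-b^2}{N^2}.$$
Put $W=\log Q-\frac15\log N$. Then $\mathcal LW>0$ on $\mathbb C\setminus\{0\}$. This is clear when $b^2>a^2$. When $b^2\le a^2$, we have $\mathcal L\log Q\ge1/(4N)$ and $\mathcal L\log N\le1/N$.

The function $\Phi=e^{-sW}$ is positive and homogeneous of degree $-\gamma$, where $\gamma=8s/5$. For small $s>0$, compactness of the unit circle gives a constant $c'>0$ with
$$\mathcal L\Phi=s\Phi\Big(-\mathcal LW+\frac s2(\partial_aW)^2\Big)\le-c'|u|^{-\gamma-2}.$$

By (8), for large $u_*$ the process $\Phi(u_n)$ is a positive supermartingale until the first time that $|u_n|\le u_*$. An escaping orbit must reach this region. Optional stopping gives
$$T(z)\le C|z|^\gamma.$$

**The case $p=1/2$: continuity everywhere.** By Lévy's zero–one law, $T(z_n)$ tends almost surely to the indicator of escape. By (6), almost every non-escaping orbit therefore tends to $0$.

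Given $\varepsilon>0$, choose $\delta$ such that $T\le\varepsilon$ on $D(0,\delta)$. Since $T=M^nT$,
$$T(w)\le\varepsilon+P(|g_n(w)|\ge\delta).$$
The right side is upper semicontinuous in $w$. Hence
$$\limsup_{w\to z}T(w)\le\varepsilon+P(|g_n(z)|\ge\delta)\xrightarrow[n\to\infty]{}\varepsilon+T(z).$$
So $T$ is upper semicontinuous. It is also lower semicontinuous, and therefore continuous. ∎
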